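\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.8in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\vc}{\mathbf}
\newcommand{\vu}{\vc u}
\newcommand{\vm}{\vc m}
\newcommand{\vv}{\vc v}
\newcommand{\vw}{\vc w}
\newcommand{\Rz}{\mathcal{R}}
\renewcommand{\rho}{\varrho}
\allowdisplaybreaks

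\title[Homogenization of NSE for all subcritical holes]{Homogenization of the unsteady compressible Navier--Stokes equations for all subcritical holes and $\gamma\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a compressible viscous fluid with pressure $\rho^\gamma$ in a three-dimensional domain containing holes of radius $\e^\alpha$ and mutual distance $\e$. For every $\gamma\geq3$ and every $\alpha>3$, finite energy weak solutions converge to a solution of the same system in the domain without holes. The condition on $\alpha$ cannot be weakened. Previously, $\gamma>3$ and $\alpha>\max\{3,\frac{2\gamma-3}{\gamma-3}\}$ were required. The proof uses a logarithmic cut-off, Hardy's inequality, and one explicit radial test function, and it needs no Bogovski\u{\i} operator on the perforated domain. As long as the limit system has a regular solution, we also prove convergence for $\gamma>2$ and $\alpha>\max\{3,\frac3{\gamma-2}\}$, with the optimal rate for the velocity gradient.
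\end{abstract}

\maketitle

\section{Introduction}

A viscous fluid flowing around many small obstacles feels them through their total drag. For $\e^{-3}$ obstacles of radius $\e^\alpha$ in three dimensions, Stokes' law predicts a drag of order $\e^{\alpha-3}$. For \emph{incompressible} fluids this prediction is a theorem, due to L.~Tartar \cite{Tartar} and G.~Allaire \cite{Allaire} in the steady case. The limit is Darcy's law if $\alpha<3$, Brinkman's law if $\alpha=3$, and the original system if $\alpha>3$.\\

For \emph{compressible} fluids with pressure $p(\rho)=\rho^\gamma$, N.~Masmoudi \cite{Masmoudi} treated $\alpha=1$. Tiny holes in steady flows were studied by E.~Feireisl and Y.~Lu \cite{FL}, and for $\gamma>2$ by L.~Diening, E.~Feireisl, and Y.~Lu \cite{DFL}. For unsteady flows, Y.~Lu and S.~Schwarzacher \cite{LS} showed that the system is unchanged in the limit if $\gamma>6$ and $\alpha>\frac{3(2\gamma-3)}{\gamma-6}$. The work closest to ours is that of F.~Oschmann and M.~Pokorn\'y \cite{OP}, who reached
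\begin{equation}\label{old}
\gamma>3,\qquad \alpha>\max\Big\{3,\frac{2\gamma-3}{\gamma-3}\Big\},
\end{equation}
and suggested that the bound on $\gamma$ is optimal. To our knowledge, \eqref{old} is the best condition available, and it is also the hypothesis of the recent two-phase result of F.~Oschmann and F.~Wendt \cite{OW}. It misses the incompressible threshold whenever $\gamma<6$, and it forces $\alpha\to\infty$ as $\gamma\to3$. For a hard sphere pressure, where the density is bounded a priori, N.~Chaudhuri and F.~Oschmann \cite{CO} obtained all $\alpha>3$.\\

In this paper we replace \eqref{old} by
\[
\gamma\geq3,\qquad\alpha>3.
\]
In fact any radius $o(\e^3)$ is allowed, the holes may have any shape, and we show that the result fails at the radius $\e^3$. We also obtain convergence for $2<\gamma<3$, for well-prepared data and on the life span of a regular solution. For arbitrary weak solutions and $\frac32<\gamma<3$ the problem remains open.

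Three observations lead to the main result. First, the restriction \eqref{old} comes from estimating the convective term through the norm of the velocity in $L^6$. Hardy's inequality around each hole avoids this loss. Second, spreading the cut-off over many dyadic scales makes the convective term small even for $\gamma=3$. Third, the pressure is non-negative, so its contribution in the cut-off layer is controlled by a single time-independent test function. After this, the holes act only through a force that tends to zero in $L^1$.

Several tools are borrowed. Logarithmic cut-offs are familiar from the planar problem \cite{Bravin,NO}, and radial test fields from the pressure estimates for steady flows \cite{FGS}. The compactness argument for the density is that of P.-L.~Lions \cite{Lions} and of E.~Feireisl, A.~Novotn\'y, and H.~Petzeltov\'a \cite{FNP}. The relative energy inequality is from \cite{FJN}, and it was used for large holes in \cite{HNO}. The corrector in Section~\ref{sec:rel} combines constructions from \cite{Bravin,OP} and \cite{FRZ}.\\

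\paragraph{\textbf{Notation.}} We write $Q=(0,T)\times D$, and $L^pL^q$ for $L^p(0,T;L^q(D))$, and similarly for Sobolev spaces. Densities, velocities, and momenta are always extended by zero to $\R^3$. The symbol $C_w$ stands for weakly continuous functions, and $(\nabla\vv)_{ij}=\del_jv_i$. By $a\lesssim b$ we mean $a\le Cb$ with $C$ independent of $\e$. The parameter $\e$ runs through a sequence tending to zero and is assumed small.\\

\paragraph{\textbf{Organization of the paper.}} Section~\ref{sec:model} contains the setting and the results. In Section~\ref{sec:bds} we estimate the force exerted by the holes and the pressure. The limit passage is carried out in Section~\ref{sec:conv}. Section~\ref{sec:rel} treats $\gamma>2$ by the relative energy method. In Section~\ref{sec:opt} we prove optimality and describe what is left open.

\section{The model, weak solutions, and the main results}\label{sec:model}

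\subsection{The perforated domain and the Navier--Stokes equations}
Let $D\subset\R^3$ be a bounded domain with smooth boundary, and let $0<r=r_\e<\e<1$. The fluid occupies $D_\e=D\setminus K_\e$, where $K_\e$ is any compact set such that, for some points $x_1,\dots,x_N\in D$ depending on $\e$,
\begin{equation}\label{holes}
K_\e\subset\bigcup_{i=1}^NB_r(x_i),\qquad \dist(x_i,\del D)>\e,\qquad |x_i-x_j|>2\e\quad(i\ne j).
\end{equation}
The balls $B_\e(x_i)$ are disjoint subsets of $D$, so $N\lesssim\e^{-3}$. We set
\[
\sigma_\e=r_\e/\e^3.
\]
The setting of \cite{OP} is $r_\e=\e^\alpha$, that is, $\sigma_\e=\e^{\alpha-3}$. For $G=D_\e$ or $G=D$ we consider
\begin{equation}\label{NSE}
\begin{cases}
\del_t\rho+\div(\rho\vu)=0&\text{in }(0,T)\times G,\\
\del_t(\rho\vu)+\div(\rho\vu\otimes\vu)+\nabla p(\rho)=\div\ms(\nabla\vu)+\rho\vc f&\text{in }(0,T)\times G,\\
\vu=0&\text{on }(0,T)\times\del G.
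\end{cases}
\end{equation}
Here $\vc f\in L^\infty(Q)$, $p(s)=s^\gamma$, and
\[
\ms(\nabla\vu)=\mu\Big(\nabla\vu+\nabla\vu^T-\frac23\div\vu\,\mathbb I\Big)+\eta\div\vu\,\mathbb I,\qquad\mu>0,\ \eta\geq0.
\]
The pressure potential is $P(s)=s^\gamma/(\gamma-1)$.

\subsection{Weak solutions and main results}
Initial data $(\rho_0,\vm_0)$ on $G$ always satisfy $0\le\rho_0\in L^\gamma(G)$, $\vm_0=0$ on $\{\rho_0=0\}$, and $|\vm_0|^2/\rho_0\in L^1(G)$.

\begin{defin}\label{def}
A pair $(\rho,\vu)$ is a \emph{finite energy weak solution} of \eqref{NSE} in $G$ with data $(\rho_0,\vm_0)$ if:
\begin{itemize}
\item $0\le\rho\in C_w([0,T];L^\gamma(G))$, $\vu\in L^2(0,T;W^{1,2}_0(G))$, $\rho\vu\in C_w([0,T];L^{\frac{2\gamma}{\gamma+1}}(G))$, and $\rho(0)=\rho_0$, $(\rho\vu)(0)=\vm_0$;
\item the continuity equation holds in $\mathcal D'((0,T)\times\R^3)$, and the momentum equation holds in $\mathcal D'((0,T)\times G)$;
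\item for almost every $\tau\in(0,T)$,
\begin{multline}\label{EI}
\int_G\Big(\frac12\rho|\vu|^2+P(\rho)\Big)(\tau)\dd x+\int_0^\tau\!\!\int_G\ms(\nabla\vu):\nabla\vu\dd x\dd t\\
\le\int_G\frac{|\vm_0|^2}{2\rho_0}+P(\rho_0)\dd x+\int_0^\tau\!\!\int_G\rho\vc f\cdot\vu\dd x\dd t.
\end{multline}
\end{itemize}
\end{defin}

Such solutions exist if $\gamma>\frac32$ and $G$ is a smooth domain \cite[Theorem~1.1]{FNP}. For $\gamma\ge2$ they are automatically renormalized, see Lemma~\ref{lem:DL}. Our main result is the following.

\begin{theorem}\label{thm1}
Let $K_\e$ satisfy \eqref{holes}, and assume
\begin{equation}\label{new}
\gamma\geq3\qquad\text{and}\qquad \sigma_\e\to0.
\end{equation}
Let $(\rho_\e,\vu_\e)$ be finite energy weak solutions of \eqref{NSE} in $D_\e$ whose data satisfy
\begin{equation}\label{data}
\rho_{\e,0}\to\rho_0\text{ in }L^\gamma(D),\quad \vm_{\e,0}\weak\vm_0\text{ in }L^{\frac{2\gamma}{\gamma+1}}(D),\quad\int_D\frac{|\vm_{\e,0}|^2}{\rho_{\e,0}}\dd x\to\int_D\frac{|\vm_0|^2}{\rho_0}\dd x.
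\end{equation}
Then, along a subsequence,
\begin{align*}
\rho_\e&\to\rho\quad\text{in }C_w([0,T];L^\gamma(D))\text{ and in }C([0,T];L^q(D))\text{ for all }1\le q<\gamma,\\
\vu_\e&\weak\vu\quad\text{in }L^2(0,T;W_0^{1,2}(D)),
\end{align*}
and $(\rho,\vu)$ is a renormalized finite energy weak solution of \eqref{NSE} in $D$ with data $(\rho_0,\vm_0)$. In particular, this holds for $r_\e=\e^\alpha$ with any $\alpha>3$.
\end{theorem}

\begin{rem}
The statement in \cite{OP} lists only weak convergence of the initial densities. The compactness argument, there as here, needs strong convergence, which is also assumed in \cite{OW}. We do not claim the global bound for $\rho_\e$ in $L^{\frac53\gamma-1}$ given in \cite{OP}, since under \eqref{holes} alone gas may be locked in cavities of $K_\e$.
\end{rem}

We call a solution $(\rho,\vu)$ of \eqref{NSE} in $D$ \emph{regular} if $\rho,\vu\in C^1(\overline Q)$, $\nabla^2\vu\in C(\overline Q)$, and $\min\rho>0$. See, e.g., \cite{VZ} for the local existence theory. We put
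\[
H(a|b)=P(a)-P(b)-P'(b)(a-b),
\]
and we measure the distance to a regular solution by
\begin{align*}
\mathcal E_\e(t)&=\int_D\frac12\rho_\e|\vu_\e-\vu|^2+H(\rho_\e|\rho)\dd x,\\
\mathcal E_{\e,0}&=\int_D\frac{|\vm_{\e,0}-\rho_{\e,0}\vu(0)|^2}{2\rho_{\e,0}}+H(\rho_{\e,0}|\rho(0))\dd x.
\end{align*}

\begin{theorem}\label{thm2}
Let $\gamma>2$, let $K_\e$ satisfy \eqref{holes}, and let $(\rho,\vu)$ be a regular solution. Let $(\rho_\e,\vu_\e)$ be finite energy weak solutions in $D_\e$, and assume
\begin{equation}\label{small}
\mathcal E_{\e,0}+\sigma_\e=o\big(r_\e^{\beta}\big),\qquad\beta=\max\{3-\gamma,0\}.
\end{equation}
Then, for small $\e$,
\begin{equation}\label{rate}
\esssup_{(0,T)}\mathcal E_\e+\|\vu_\e-\vu\|_{L^2W^{1,2}}^2\lesssim\mathcal E_{\e,0}+\sigma_\e.
\end{equation}
In particular, let $r_\e=\e^\alpha$, and let the data be the restrictions of $(\rho,\rho\vu)(0)$ to $D_\e$. Then the left-hand side of \eqref{rate} is $O(\e^{\alpha-3})$, provided
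\[
\gamma>2\qquad\text{and}\qquad\alpha>\max\Big\{3,\frac3{\gamma-2}\Big\}.
\]
\end{theorem}

Proposition~\ref{prop:sharp} shows that neither the condition $\sigma_\e\to0$ in Theorem~\ref{thm1} nor the term $\sigma_\e$ in \eqref{rate} can be improved.

\section{Uniform bounds}\label{sec:bds}
In this section and the next, we work under the assumptions of Theorem~\ref{thm1}. We abbreviate $\ms_\e=\ms(\nabla\vu_\e)$.

\subsection{Bounds obtained from the energy inequality}
For $\vv\in W_0^{1,2}(D)$, integration by parts gives
\begin{equation}\label{korn}
\int_D\ms(\nabla\vv):\nabla\vv\dd x=\int_D\mu|\nabla\vv|^2+\Big(\frac\mu3+\eta\Big)|\div\vv|^2\dd x.
\end{equation}
Since $|\rho_\e\vc f\cdot\vu_\e|\lesssim1+P(\rho_\e)+\rho_\e|\vu_\e|^2$, the inequality \eqref{EI} and Gr\"onwall's lemma yield
\begin{equation}\label{bds}
\|\rho_\e\|_{L^\infty L^\gamma}+\|\rho_\e|\vu_\e|^2\|_{L^\infty L^1}+\|\vu_\e\|_{L^2W^{1,2}}+\|\rho_\e\vu_\e\|_{L^\infty L^{\frac{2\gamma}{\gamma+1}}}\lesssim1.
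\end{equation}
As $\gamma\ge3$, H\"older's and Sobolev's inequalities then give
\begin{equation}\label{bds3}
\|\rho_\e\|_{L^\infty L^3}+\|\rho_\e\vu_\e\|_{L^\infty L^{3/2}}+\|\rho_\e\vu_\e\|_{L^2(Q)}+\|\rho_\e|\vu_\e|^2\|_{L^2L^{6/5}}\lesssim1.
\end{equation}

We recall the renormalization lemma of R.~DiPerna and P.-L.~Lions \cite{DL}, see also \cite[Chapter~6]{NS}.

\begin{lemma}\label{lem:DL}
Let $0\le\rho\in C_w([0,T];L^2(D))$ and $\vu\in L^2W_0^{1,2}$ solve the continuity equation in $\mathcal D'((0,T)\times\R^3)$. Then $\rho\in C([0,T];L^1(D))$, and for every $B\in C^1([0,\infty))$ that is constant for large arguments,
\begin{equation}\label{ren}
\del_tB(\rho)+\div(B(\rho)\vu)=\big(B(\rho)-\rho B'(\rho)\big)\div\vu\quad\text{in }\mathcal D'((0,T)\times\R^3).
\end{equation}
If moreover $\rho\in L^\infty L^3$, then for every $\tau\in[0,T]$,
\begin{equation}\label{log}
\int_D(\rho\log\rho)(\tau)\dd x=\int_D(\rho\log\rho)(0)\dd x-\int_0^\tau\!\!\int_D\rho\div\vu\dd x\dd t.
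\end{equation}
\end{lemma}

\subsection{Cut-off functions}
For $0<s\le\e$ we define the weight
\[
\omega_s(x)=\sum_{i=1}^N\frac{\mathbf 1_{B_\e(x_i)}(x)}{|x-x_i|}\min\Big\{1,\frac{s^2}{|x-x_i|^2}\Big\}.
\]
The next lemma uses only \eqref{holes}.

\begin{lemma}\label{lem:hardy}
We have $\|\omega_s\|_{L^2(D)}^2\lesssim s/\e^3$. Moreover, for all $\vv\in W_0^{1,2}(D)$,
\[
\|\omega_s\vv\|_{L^2(D)}^2+\sum_{i=1}^N\|\vv\|_{L^6(B_s(x_i))}^2\lesssim\Big(1+\frac s{\e^3}\Big)\|\nabla\vv\|_{L^2(D)}^2.
\]
\end{lemma}

\begin{proof}
Polar coordinates give $\int_{B_\e(x_i)}\omega_s^2\dd x\lesssim s$, which proves the first claim. Let $\vv_i$ be the mean of $\vv$ over $B_\e(x_i)$. The inequalities of Hardy, Sobolev, and Poincar\'e give the scale invariant estimate
\[
\Big\|\frac{\vv-\vv_i}{|x-x_i|}\Big\|_{L^2(B_\e(x_i))}+\|\vv-\vv_i\|_{L^6(B_\e(x_i))}\lesssim\|\nabla\vv\|_{L^2(B_\e(x_i))}.
\]
For the constant part,
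\[
\|\omega_s\vv_i\|_{L^2(B_\e(x_i))}^2+\|\vv_i\|_{L^6(B_s(x_i))}^2\lesssim s|\vv_i|^2\lesssim\frac s{\e^3}\|\vv\|_{L^2(B_\e(x_i))}^2.
\]
We sum over the disjoint balls and apply Poincar\'e's inequality in $D$.
\end{proof}

Now we choose the intermediate radius $R=(r\e^3)^{1/2}$ and write $\omega=\omega_R$. Then
\begin{equation}\label{R}
\frac R{\e^3}=\sigma_\e^{1/2}\to0,\qquad\Lambda_\e:=\log\frac Rr=\frac12|\log\sigma_\e|\to\infty.
\end{equation}

\begin{lemma}\label{lem:cut}
There are $g_\e\in C^\infty(\overline D;[0,1])$ and $\vc W_\e\in C_c^\infty(D_\e;\R^3)$ such that $g_\e=0$ near $K_\e$, $|\{g_\e\ne1\}|\to0$, and
\[
|\nabla g_\e|+|\nabla\vc W_\e|\lesssim\frac\omega{\Lambda_\e},\qquad|\vc W_\e|+\big|\div\vc W_\e-|\nabla g_\e|\big|\lesssim\frac1{\Lambda_\e}\qquad\text{in }D.
\]
\end{lemma}

\begin{proof}
Fix a smooth non-decreasing function $\chi$ with $\chi=0$ on $(-\infty,\frac13]$ and $\chi=1$ on $[\frac23,\infty)$. For $s>0$ put
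\[
\Gamma(s)=\chi\Big(\frac{\log(s/r)}{\Lambda_\e}\Big),\qquad w(s)=\frac1{s^2}\int_0^sz^2\,\Gamma'(z)\dd z.
\]
Both functions vanish on a neighborhood of $(0,r]$. We have $\Gamma=1$ on $[R,\infty)$ and $0\le\Gamma'(s)\lesssim(\Lambda_\e s)^{-1}$. Hence
\[
w'+\frac{2w}s=\Gamma',\qquad|w|+s|w'|\lesssim\frac1{\Lambda_\e}\min\Big\{1,\frac{R^2}{s^2}\Big\}.
\]
Fix a smooth function $\xi$ with $\xi=1$ on $[0,\frac12]$ and $\xi=0$ on $[\frac34,\infty)$. In $B_\e(x_i)$, with $s=|x-x_i|$, define
\[
g_\e=\Gamma(s),\qquad\vc W_\e=\xi(s/\e)\,w(s)\,\frac{x-x_i}s.
\]
Outside these balls set $g_\e=1$ and $\vc W_\e=0$. The bounds on $\vc W_\e$ and on both gradients follow at once, and $|\{g_\e\ne1\}|\lesssim R^3/\e^3\to0$. Finally, $R<\e/2$, so
\[
\big|\div\vc W_\e-|\nabla g_\e|\big|=\frac{|\xi'(s/\e)|\,w(s)}\e\lesssim\frac{R^2}{\Lambda_\e\,\e^3}\lesssim\frac1{\Lambda_\e}.\qedhere
\]
\end{proof}

\subsection{Pressure estimates near the holes}
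The following estimate is the heart of the proof.

\begin{prop}\label{prop:force}
We have
\[
\int_Q\big(\rho_\e|\vu_\e|^2+|\ms_\e|+p(\rho_\e)\big)|\nabla g_\e|\dd x\dd t\lesssim\frac1{|\log\sigma_\e|}.
\]
\end{prop}

\begin{proof}
By \eqref{bds}, \eqref{bds3}, \eqref{R}, and Lemma~\ref{lem:hardy},
\begin{equation}\label{key}
\int_Q\big(\rho_\e|\vu_\e|^2+|\ms_\e|\big)\omega\dd x\dd t\lesssim\|\rho_\e\|_{L^\infty L^3}\|\vu_\e\|_{L^2L^6}\|\omega\vu_\e\|_{L^2(Q)}+\|\ms_\e\|_{L^2(Q)}\|\omega\|_{L^2(D)}\lesssim1.
\end{equation}
Together with Lemma~\ref{lem:cut}, this settles the first two terms.

Let $\psi\in C_c^\infty(0,T)$ satisfy $0\le\psi\le1$ and $\|\psi'\|_{L^1}\le2$. Testing the momentum equation by $\psi\vc W_\e$ gives
\begin{align*}
\int_Q\psi\,p(\rho_\e)|\nabla g_\e|\dd x\dd t={}&\int_Q\psi\,p(\rho_\e)\big(|\nabla g_\e|-\div\vc W_\e\big)\dd x\dd t\\
&-\int_Q\big(\psi'\rho_\e\vu_\e+\psi\rho_\e\vc f\big)\cdot\vc W_\e\dd x\dd t\\
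&-\int_Q\psi\,\big(\rho_\e\vu_\e\otimes\vu_\e-\ms_\e\big):\nabla\vc W_\e\dd x\dd t.
\end{align*}
The functions $p(\rho_\e)$, $\rho_\e\vu_\e$, and $\rho_\e\vc f$ are bounded in $L^\infty L^1$. By Lemma~\ref{lem:cut} and \eqref{key}, each term on the right is $O(\Lambda_\e^{-1})$, uniformly in $\psi$. We conclude by letting $\psi\uparrow1$.
\end{proof}

If $\varphi\in C_c^\infty(Q;\R^3)$, then $g_\e\varphi$ is an admissible test function in $D_\e$. Set
\[
\vm_\e=g_\e\rho_\e\vu_\e,\qquad\pi_\e=g_\e\,p(\rho_\e),\qquad\vc h_\e=\big(\rho_\e\vu_\e\otimes\vu_\e+p(\rho_\e)\mathbb I-\ms_\e\big)\nabla g_\e.
\]
We obtain a momentum equation in the \emph{whole} domain,
\begin{equation}\label{mom}
\del_t\vm_\e+\div(\vm_\e\otimes\vu_\e)+\nabla\pi_\e=\div(g_\e\ms_\e)+g_\e\rho_\e\vc f+\vc h_\e\quad\text{in }\mathcal D'(Q),
\end{equation}
and by Proposition~\ref{prop:force},
\begin{equation}\label{h}
\vc h_\e\to0\quad\text{in }L^1(Q).
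\end{equation}
From here on, the geometry of the holes plays no role.

\subsection{Improved integrability of the density}
Let $\nabla\Delta^{-1}$ denote convolution with $x/(4\pi|x|^3)$, and let $\Rz_{ij}=\del_i\del_j\Delta^{-1}$. For a scalar $b$, we write $\Rz[b]$ for the matrix with entries $\Rz_{ij}b$. For a vector $\vc z$, we write $\Rz[\vc z]$ for the vector with components $\sum_j\Rz_{ij}z_j$. The operators $\Rz_{ij}$ are symmetric and bounded on $L^q(\R^3)$ for $1<q<\infty$. We record the usual testing procedure in a form that allows integrable forces.

\begin{lemma}\label{lem:test}
Let $\vm\in L^\infty L^{3/2}$, $\vu\in L^2W_0^{1,2}$, $\pi,\vc F\in L^1(Q)$, $\mathbb T,d\in L^2(Q)$, and $b\in L^\infty(Q)$, all extended by zero. Suppose that
\begin{align*}
\del_t\vm+\div(\vm\otimes\vu)+\nabla\pi&=\div\mathbb T+\vc F&&\text{in }\mathcal D'(Q),\\
\del_tb+\div(b\vu)&=d&&\text{in }\mathcal D'((0,T)\times\R^3).
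\end{align*}
Then, with $\vv=\nabla\Delta^{-1}b$ and for every $\zeta\in C_c^\infty(Q)$,
\begin{equation}\label{id}
\begin{split}
\int_Q\zeta(\pi b-\mathbb T:\nabla\vv)\dd x\dd t={}&\int_Q\vu\cdot\big(b\,\Rz[\zeta\vm]-\Rz[b]\,\zeta\vm\big)\dd x\dd t-\int_Q\zeta\vm\cdot\nabla\Delta^{-1}d\dd x\dd t\\
&-\int_Q\vv\cdot\big(\vm\,\del_t\zeta+(\vm\otimes\vu+\pi\mathbb I-\mathbb T)\nabla\zeta+\zeta\vc F\big)\dd x\dd t.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We have $\div\vv=b$, $\nabla\vv=\Rz[b]$, and $\del_t\vv=-\Rz[b\vu]+\nabla\Delta^{-1}d$. Thus $\varphi=\zeta\vv$ and $\div\varphi$ are bounded, and $\nabla\varphi,\del_t\varphi\in L^2L^6$. Mollify $\varphi$ in space and time. The mollified fields and their divergences converge boundedly almost everywhere, and their first derivatives converge in $L^2L^6$. Since $\vm\otimes\vu\in L^2L^{6/5}$, the field $\varphi$ is an admissible test function. The symmetry of $\Rz_{ij}$ then gives \eqref{id}.
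\end{proof}

Fix a smooth concave non-decreasing function $T_1$ with $T_1(s)=s$ for $s\le1$ and $T_1(s)=2$ for $s\ge3$. For $k\in\mathbb N$ set $T_k(s)=kT_1(s/k)$.

\begin{lemma}\label{lem:int}
The sequence $\pi_\e$ is bounded in $L^{1+\frac1{2\gamma}}_{\rm loc}(Q)$.
\end{lemma}

\begin{proof}
The function $B=(1+T_k)^{1/2}-1$ is concave and non-decreasing with $B(0)=0$, so
\[
0\le B(s)-sB'(s)\le B(s)\le s^{1/2}.
\]
Apply Lemma~\ref{lem:test} to \eqref{mom} and \eqref{ren}, with $b=B(\rho_\e)$ and $\zeta\ge0$. By \eqref{bds3}, $b$ is bounded in $L^\infty L^6$ and $d$ is bounded in $L^2L^{3/2}$, uniformly in $\e$ and $k$. Consequently,
\[
\|\vv\|_{L^\infty(Q)}+\|\nabla\vv\|_{L^\infty L^6}+\|\nabla\Delta^{-1}d\|_{L^2L^3}+\big\|b\,\Rz[\zeta\vm_\e]-\Rz[b]\,\zeta\vm_\e\big\|_{L^\infty L^{6/5}}\le C_\zeta.
\]
The bracket in the last integral of \eqref{id} is bounded in $L^1(Q)$, by \eqref{bds} and \eqref{h}. Hence $\int_Q\zeta\pi_\e B(\rho_\e)\dd x\dd t\le C_\zeta$. Letting $k\to\infty$, Fatou's lemma gives $\int_Q\zeta g_\e\rho_\e^{\gamma+1/2}\dd x\dd t\le C_\zeta$. The claim follows because $0\le g_\e\le1$.
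\end{proof}

\section{Convergences}\label{sec:conv}
We pass to subsequences without relabelling, and a bar denotes a weak limit. We use repeatedly that $L^q(D)$ embeds compactly in $W^{-1,2}(D)$ for $q>\frac65$. Thus a sequence converging in $C_w([0,T];L^q(D))$ converges strongly in $L^2W^{-1,2}$, and its product with $\vu_\e$ passes to the limit in distributions.

\subsection{Limiting functions and the continuity equation}
By \eqref{bds}, Lemma~\ref{lem:int}, the continuity equation, and the Arzel\`a--Ascoli theorem,
\[
\vu_\e\weak\vu\ \text{ in }L^2W_0^{1,2},\qquad\rho_\e\to\rho\ \text{ in }C_w([0,T];L^\gamma(D)),\qquad\pi_\e\weak\pi\ \text{ in }L^{1+\frac1{2\gamma}}_{\rm loc}(Q),
\]
where $\pi\in L^1(Q)$. It follows that $\rho_\e\vu_\e\weak\rho\vu$ in $L^2(Q)$. So $(\rho,\vu)$ solves the continuity equation in $\mathcal D'((0,T)\times\R^3)$, with $\rho(0)=\rho_0$. Lemma~\ref{lem:DL} applies both to $(\rho_\e,\vu_\e)$ and to $(\rho,\vu)$.

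\subsection{Limit in the momentum equation}
Note that $g_\e\to1$ in $L^q(D)$ for all $q<\infty$. Let $\varphi\in C_c^\infty(D;\R^3)$. By \eqref{mom} and \eqref{h}, the time derivative of $\int_D\vm_\e\cdot\varphi\dd x$ is the sum of a term bounded in $L^2(0,T)$ and a term tending to zero in $L^1(0,T)$. These functions of time are therefore equicontinuous, and
\begin{equation}\label{mconv}
\vm_\e\to\rho\vu\ \text{ in }C_w([0,T];L^{\frac{2\gamma}{\gamma+1}}(D)),\qquad\vm_\e\otimes\vu_\e\weak\rho\vu\otimes\vu\ \text{ in }L^2L^{6/5}.
\end{equation}
In particular $(\rho\vu)(0)=\vm_0$, and \eqref{mom} becomes
\begin{equation}\label{limmom}
\del_t(\rho\vu)+\div(\rho\vu\otimes\vu)+\nabla\pi=\div\ms(\nabla\vu)+\rho\vc f\quad\text{in }\mathcal D'(Q).
\end{equation}

To pass to the limit in \eqref{EI}, we integrate it against a non-negative function of $\tau$. For the kinetic energy we use $\rho_\e|\vu_\e|^2\ge\vm_\e\cdot\vu_\e$ and \eqref{mconv}. The potential energy and the dissipation are weakly lower semicontinuous, and the right-hand side converges by \eqref{data}. So $(\rho,\vu)$ satisfies \eqref{EI} in $D$. It remains to prove the strong convergence of the density and that $\pi=p(\rho)$.

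\subsection{The effective viscous flux}
We need the following form of the div-curl lemma.

\begin{lemma}[{\cite[Lemma~3.4]{FNP}}]\label{lem:dc}
Let $a_n\weak a$ in $L^{q_1}(\R^3)$ and $c_n\weak c$ in $L^{q_2}(\R^3)$, where $1<q_1,q_2<\infty$ and $\frac1q=\frac1{q_1}+\frac1{q_2}<1$. Then $a_n\Rz_{ij}c_n-c_n\Rz_{ij}a_n\weak a\Rz_{ij}c-c\Rz_{ij}a$ in $L^q(\R^3)$.
\end{lemma}

Fix $k$, and set
\[
b_\e=T_k(\rho_\e),\qquad d_\e=\big(T_k(\rho_\e)-\rho_\e T_k'(\rho_\e)\big)\div\vu_\e,\qquad\vv_\e=\nabla\Delta^{-1}b_\e.
\]
By \eqref{ren}, we may assume that $b_\e\to b$ in $C_w([0,T];L^{12}(D))$ and $d_\e\weak d$ in $L^2(Q)$. The limit $b$ is bounded and satisfies $\del_tb+\div(b\vu)=d$. We compare \eqref{id} for $(\vm_\e,b_\e)$ with \eqref{id} for $(\rho\vu,b)$, which holds by \eqref{limmom}. Each of the three integrals on the right converges to its counterpart.
\begin{itemize}
\item For every $t$, Lemma~\ref{lem:dc} with exponents $12$ and $\frac32$ shows that $b_\e\Rz[\zeta\vm_\e]-\Rz[b_\e]\zeta\vm_\e$ converges weakly in $L^{4/3}$ to the expected limit. The sequence is bounded in $L^\infty L^{4/3}$, so it converges strongly in $L^2W^{-1,2}$ and can be paired with $\vu_\e$.
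\item We have $\zeta\nabla\Delta^{-1}d_\e\weak\zeta\nabla\Delta^{-1}d$ in $L^2W_0^{1,2}$, and $\vm_\e\to\rho\vu$ in $L^2W^{-1,2}$.
\item The map $\nabla\Delta^{-1}:L^{12}(D)\to C(\overline D)$ is compact, so $\vv_\e\to\vv=\nabla\Delta^{-1}b$ uniformly on $\overline Q$. The bracket multiplying $\vv_\e$ converges weakly in $L^1(Q)$, and $\vc h_\e$ drops out by \eqref{h}.
\end{itemize}
On the left we may replace $g_\e\ms_\e$ by $\ms_\e$, since $\nabla\vv_\e$ is bounded in $L^\infty L^4$ and $g_\e\to1$ in $L^4(D)$. Put $\nu=\frac43\mu+\eta$. As $\nabla\vv_\e$ is symmetric, two integrations by parts give
\[
\int_D\zeta\,\ms_\e:\nabla\vv_\e\dd x=\nu\int_D\zeta\,b_\e\div\vu_\e\dd x+2\mu\int_D\nabla\zeta\cdot\big(\vv_\e\div\vu_\e-(\nabla\vu_\e)\vv_\e\big)\dd x.
\]
The same formula holds for the limit functions, and the last term passes to the limit after integration in time. We arrive at
\begin{equation}\label{evf}
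\nu\big(\overline{b_\e\div\vu_\e}-b\div\vu\big)=\overline{\pi_\e b_\e}-\pi b\quad\text{a.e.\ in }Q.
\end{equation}

\subsection{Strong convergence of the density}
The right-hand side of \eqref{evf} is non-negative. Indeed, passing to the limit in $g_\e\big(p(\rho_\e)-p(\rho)\big)\big(T_k(\rho_\e)-T_k(\rho)\big)\ge0$ gives
\[
\overline{\pi_\e b_\e}-\pi b\ge\big(\pi-p(\rho)\big)\big(T_k(\rho)-b\big).
\]
Here $b\le T_k(\rho)$ because $T_k$ is concave. Also $\pi\ge p(\rho)$, because $p$ is convex, $\pi_\e\ge p(g_\e\rho_\e)$, and $g_\e\rho_\e\weak\rho$.

By \eqref{bds3}, we have $\|\rho_\e-T_k(\rho_\e)\|_{L^2(Q)}\lesssim k^{-1/2}$ uniformly in $\e$, and hence $\|\rho-b\|_{L^2(Q)}\lesssim k^{-1/2}$. Letting $k\to\infty$ in \eqref{evf} therefore yields
\[
\overline{\rho_\e\div\vu_\e}\ge\rho\div\vu\quad\text{a.e.\ in }Q,
\]
where the weak limit is taken in $L^2L^{6/5}$. Let $\tau_\e\to\tau$ in $[0,T]$. From \eqref{log} and \eqref{data},
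\[
\lim_{\e\to0}\int_D(\rho_\e\log\rho_\e)(\tau_\e)\dd x=\int_D\rho_0\log\rho_0\dd x-\int_0^\tau\!\!\int_D\overline{\rho_\e\div\vu_\e}\dd x\dd t\le\int_D(\rho\log\rho)(\tau)\dd x.
\]
Since $\rho_\e(\tau_\e)\weak\rho(\tau)$ and $s\log s$ is strictly convex, $\rho_\e(\tau_\e)\to\rho(\tau)$ in $L^1(D)$. As $\rho\in C([0,T];L^1(D))$, we get $\rho_\e\to\rho$ in $C([0,T];L^1(D))$. By interpolation, the same holds in $C([0,T];L^q(D))$ for $q<\gamma$. Finally, $\pi_\e\to p(\rho)$ in measure, so $\pi=p(\rho)$. Theorem~\ref{thm1} is proved.\qed

\section{A different approach via relative energy}\label{sec:rel}
This section contains the proof of Theorem~\ref{thm2}, and $(\rho,\vu)$ now denotes the regular solution. The idea is that a small relative energy keeps the density near each hole so low that viscosity dominates inertia there.

\subsection{The test field}
Let $A=\bigcup_iB_{3r}(x_i)$. By \eqref{small} we may assume $3r<\e$, and we have $|A|\lesssim r^2\sigma_\e$. Fix a smooth function $\chi_0$ with $\chi_0=1$ on $[0,2]$ and $\chi_0=0$ on $[3,\infty)$. With $\chi_i=\chi_0(|x-x_i|/r)$ and $\vu_i=\vu(t,x_i)$, define
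\[
\vc Z=\sum_{i=1}^N\Big(\chi_i(\vu-\vu_i)+\curl\big(\tfrac12\chi_i\,\vu_i\times(x-x_i)\big)\Big),\qquad\vc U=\vu-\vc Z.
\]
Then $\vc U=0$ on $\del D$ and on each $B_{2r}(x_i)$. Since $|\vu-\vu_i|\lesssim r$ on $B_{3r}(x_i)$,
\begin{equation}\label{Z}
|\vc Z|+|\del_t\vc Z|+|\div\vc Z|+r|\nabla\vc Z|\lesssim\mathbf 1_A,\qquad\|\nabla\vc Z\|_{L^2(D)}^2\lesssim\sigma_\e.
\end{equation}
Put $\vw=\vu_\e-\vc U$ and $H=H(\rho_\e|\rho)$, and let
\[
E(t)=\int_D\frac12\rho_\e|\vw|^2+H\dd x.
\]
We denote by $E_0$ the same expression formed with the initial data. Since $\gamma\ge2$ and $\rho$ is bounded from above and below,
\begin{equation}\label{H}
|\rho_\e-\rho|^2+|\rho_\e-\rho|^\gamma\lesssim H,\qquad\rho_\e+p(\rho_\e)\lesssim1+H.
\end{equation}
In particular, $E_0\lesssim\mathcal E_{\e,0}+\sigma_\e$ and $\mathcal E_\e\lesssim E+\sigma_\e$. By \eqref{Z}, it suffices to prove \eqref{rate} with $E$ and $\vw$ in place of $\mathcal E_\e$ and $\vu_\e-\vu$.

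\subsection{The relative energy inequality}
The field $\vc U$ is admissible in the momentum equation for $(\rho_\e,\vu_\e)$. Indeed, it is of class $C^1$, it vanishes near $K_\e$, and it can be cut off near $\del D$ with bounded gradients. As in \cite{FJN}, we combine \eqref{EI}, the momentum equation tested by $\vc U$, and the continuity equation tested by $\frac12|\vc U|^2-P'(\rho)$. For almost every $\tau$, this gives
\begin{equation}\label{REI}
E(\tau)+\mu\int_0^\tau\|\nabla\vw\|_{L^2(D)}^2\dd t\le E_0+\int_0^\tau J\dd t,
\end{equation}
where we used \eqref{korn}, and
\begin{align*}
J={}&-\int_D\rho_\e(\del_t\vc U+\vu_\e\cdot\nabla\vc U-\vc f)\cdot\vw+\ms(\nabla\vc U):\nabla\vw+p(\rho_\e)\div\vc U\dd x\\
&+\int_D(\rho-\rho_\e)\del_tP'(\rho)-\rho_\e\vu_\e\cdot\nabla P'(\rho)\dd x.
\end{align*}
Let $\vc a=\rho^{-1}\div\ms(\nabla\vu)$ and $\vc e=-\del_t\vc Z-\vc Z\cdot\nabla\vu-\vc U\cdot\nabla\vc Z$. The equations for $(\rho,\vu)$ imply
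\begin{gather*}
\del_t\vc U+\vu_\e\cdot\nabla\vc U-\vc f+\nabla P'(\rho)=\vc a+\vw\cdot\nabla\vc U+\vc e,\\
(\del_t+\vu\cdot\nabla)P'(\rho)=-p'(\rho)\div\vu.
\end{gather*}
We insert these identities and $\vu_\e=\vw+\vu-\vc Z$, and we integrate $\ms(\nabla\vu):\nabla\vw$ and $\rho\vu\cdot\nabla P'(\rho)=\vu\cdot\nabla p(\rho)$ by parts. The result is
\begin{equation}\label{J}
\begin{split}
J={}&\int_D(\rho-\rho_\e)\vc a\cdot\vw+\ms(\nabla\vc Z):\nabla\vw-(\gamma-1)H\div\vu\dd x\\
&+\int_Dp(\rho_\e)\div\vc Z+\rho_\e\vc Z\cdot\nabla P'(\rho)\dd x-\int_D\rho_\e(\vw\cdot\nabla\vc U+\vc e)\cdot\vw\dd x.
\end{split}
\end{equation}

\subsection{Convergence proof}
By \eqref{Z}, \eqref{H}, and the inequalities of Poincar\'e and Young, the first two integrals in \eqref{J} are at most
\[
\frac\mu4\|\nabla\vw\|_{L^2(D)}^2+C(E+\sigma_\e).
\]
For the last integral we introduce
\[
\kappa(t)=\max_i\frac1r\|\rho_\e(t)\|_{L^{3/2}(B_{3r}(x_i))}.
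\]
H\"older's inequality and \eqref{H} give
\begin{equation}\label{kappa}
\kappa\lesssim r+r^{1-\frac3\gamma}E^{\frac1\gamma}\le r+\big(E/r^{\beta}\big)^{\frac1\gamma}.
\end{equation}
We have $|\nabla\vc U|\lesssim1+\mathbf 1_A/r$ and $|\vc e|\lesssim\mathbf 1_A/r$. Hence Lemma~\ref{lem:hardy} with $s=3r$ yields
\begin{align*}
\Big|\int_D\rho_\e(\vw\cdot\nabla\vc U+\vc e)\cdot\vw\dd x\Big|&\lesssim E+\frac1r\int_A\rho_\e(1+|\vw|^2)\dd x\\
&\lesssim E+\kappa\sum_{i=1}^N\big(r+\|\vw\|_{L^6(B_{3r}(x_i))}^2\big)\lesssim E+\kappa\big(\sigma_\e+\|\nabla\vw\|_{L^2(D)}^2\big).
\end{align*}
By \eqref{kappa}, there is $\delta>0$ independent of $\e$ such that, for small $\e$ and almost every $t$,
\begin{equation}\label{cond}
E\le\delta r^\beta\quad\Longrightarrow\quad J\le\frac\mu2\|\nabla\vw\|_{L^2(D)}^2+C(E+\sigma_\e).
\end{equation}

The function
\[
Y(\tau)=E_0+\int_0^\tau J-\mu\|\nabla\vw\|_{L^2(D)}^2\dd t
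\]
is absolutely continuous, and $0\le E\le Y$ almost everywhere by \eqref{REI}. By \eqref{small}, $Y(0)<\delta r^\beta$. Let $[0,\tau_*]$ be the largest subinterval of $[0,T]$ containing $0$ on which $Y\le\delta r^\beta$. On this interval, \eqref{cond} gives
\[
Y'+\frac\mu2\|\nabla\vw\|_{L^2(D)}^2\le C(Y+\sigma_\e).
\]
Thus $Y\le e^{CT}(E_0+\sigma_\e)=o(r^\beta)$ on $[0,\tau_*]$, which forces $\tau_*=T$ for small $\e$. Integrating the differential inequality proves \eqref{rate}.

For restricted data we have $\mathcal E_{\e,0}\lesssim|K_\e|\lesssim\sigma_\e$. If $r=\e^\alpha$, then \eqref{small} holds whenever $\alpha-3>\alpha\beta$, that is, whenever $\alpha>\max\{3,\frac3{\gamma-2}\}$. Theorem~\ref{thm2} is proved.\qed

\begin{rem}\label{rem:ws}
Without holes, \eqref{REI} and \eqref{J} hold with $\vc Z=0$. Gr\"onwall's lemma then recovers the weak-strong uniqueness of \cite{FJN}: a finite energy weak solution in $D$ coincides with the regular solution having the same data.
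\end{rem}

\section{Concluding remarks: optimality}\label{sec:opt}

\subsection{The size of the holes}
Let $x_i$ be the points of $3\e\mathbb Z^3\cap D$ whose distance to $\del D$ exceeds $\e$. Let $K_\e=\bigcup_i\overline{B_{r/2}(x_i)}$, where $r/\e\to0$. Fix a regular solution $(\rho,\vu)$ with $\vu(0)\not\equiv0$. One example is $\rho=1$ with a non-zero, time-independent, solenoidal $\vu\in C_c^\infty(D;\R^3)$ and $\vc f=\vu\cdot\nabla\vu-\mu\Delta\vu$. Let $(\rho_\e,\vu_\e)$ be finite energy weak solutions in $D_\e$ whose data are the restrictions of $(\rho,\rho\vu)(0)$. These data satisfy \eqref{data}.

\begin{prop}\label{prop:sharp}
In this setting, for $\gamma>2$ and every $\tau\in(0,T]$,
\begin{equation}\label{lower}
\liminf_{\e\to0}\frac{1+\sigma_\e}{\sigma_\e}\int_0^\tau\|\nabla(\vu_\e-\vu)\|_{L^2(D)}^2\dd t>0.
\end{equation}
Moreover, if $\liminf\sigma_\e>0$, then the conclusion of Theorem~\ref{thm1} fails along every subsequence. This applies to $r=\e^\alpha$ with $1<\alpha\le3$.
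\end{prop}

\begin{proof}
On $K_\e$ we have $\vu_\e-\vu=-\vu$. Lemma~\ref{lem:hardy} with $s=r/2$ and the convergence of Riemann sums give, uniformly for almost all $t$,
\[
(1+\sigma_\e)\|\nabla(\vu_\e-\vu)\|_{L^2(D)}^2\gtrsim\sum_{i=1}^N\|\vu\|_{L^6(B_{r/2}(x_i))}^2\gtrsim\sigma_\e\big(\|\vu\|_{L^2(D)}^2-o(1)\big).
\]
This proves \eqref{lower}.

Now let $\liminf\sigma_\e>0$, and suppose that the conclusion of Theorem~\ref{thm1} holds along a subsequence. By Remark~\ref{rem:ws}, the limit is the regular solution $(\rho,\vu)$, which satisfies \eqref{EI} with equality. Integrate \eqref{EI} for $(\rho_\e,\vu_\e)$ over $\tau\in(0,T)$. The right-hand side converges, because $\rho_\e\vu_\e\weak\rho\vu$ in $L^1(Q)$. The energy is lower semicontinuous, by the convexity of $P$ and the inequality $\rho_\e|\vu_\e|^2\ge2\rho_\e\vu_\e\cdot\vu-\rho_\e|\vu|^2$. Therefore
\[
\limsup_{\e\to0}\int_Q(T-t)\,\ms(\nabla\vu_\e):\nabla\vu_\e\dd x\dd t\le\int_Q(T-t)\,\ms(\nabla\vu):\nabla\vu\dd x\dd t.
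\]
By \eqref{korn} and weak convergence, $\nabla\vu_\e\to\nabla\vu$ strongly in $L^2((0,\frac T2)\times D)$. This contradicts \eqref{lower}.
\end{proof}

\subsection{The adiabatic exponent}
One would like to have Theorem~\ref{thm1} for all $\gamma>\frac32$, and we have not proved this. In Sections~\ref{sec:bds} and~\ref{sec:conv}, the assumption $\gamma\ge3$ enters only through the bound for $\rho_\e$ in $L^\infty L^3$. The theorem therefore holds for $\frac32<\gamma<3$ and $\sigma_\e\to0$ for every sequence of solutions that obeys this bound.

The bounds \eqref{bds} alone do not imply \eqref{key} when $\gamma<3$. To see this, take a density of size $r^{-3/\gamma}$ and a velocity of size $r^{-1/2}$, both concentrated at scale $r$ next to one hole. They satisfy \eqref{bds}, while $\int_D\rho|\vu|^2\omega\dd x\sim r^{1-3/\gamma}\to\infty$. These functions are not solutions, so they limit only the method. Theorem~\ref{thm2} shows that such concentrations do not affect the limit near a regular flow when $\gamma>2$ and the holes are small enough. Whether they can affect it for general weak solutions is the remaining question.

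\begin{thebibliography}{99}

\bibitem{Allaire} G.~Allaire, \emph{Homogenization of the Navier--Stokes equations in open sets perforated with tiny holes, I and II}, Arch. Rational Mech. Anal. \textbf{113} (1990), 209--259 and 261--298.

\bibitem{Bravin} M.~Bravin, \emph{Ad hoc test functions for homogenization of compressible viscous fluid with application to the obstacle problem in dimension two}, arXiv:2208.11166.

\bibitem{CO} N.~Chaudhuri and F.~Oschmann, \emph{Homogenization of compressible Navier--Stokes equations under a hard sphere pressure law}, arXiv:2606.03716.

\bibitem{DFL} L.~Diening, E.~Feireisl, and Y.~Lu, \emph{The inverse of the divergence operator on perforated domains with applications to homogenization problems for the compressible Navier--Stokes system}, ESAIM Control Optim. Calc. Var. \textbf{23} (2017), 851--868.

\bibitem{DL} R.~J.~DiPerna and P.-L.~Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

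\bibitem{FJN} E.~Feireisl, B.~J.~Jin, and A.~Novotn\'y, \emph{Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier--Stokes system}, J. Math. Fluid Mech. \textbf{14} (2012), 717--730.

\bibitem{FL} E.~Feireisl and Y.~Lu, \emph{Homogenization of stationary Navier--Stokes equations in domains with tiny holes}, J. Math. Fluid Mech. \textbf{17} (2015), 381--392.

\bibitem{FNP} E.~Feireisl, A.~Novotn\'y, and H.~Petzeltov\'a, \emph{On the existence of globally defined weak solutions to the Navier--Stokes equations}, J. Math. Fluid Mech. \textbf{3} (2001), 358--392.

\bibitem{FRZ} E.~Feireisl, A.~Roy, and A.~Zarnescu, \emph{On the motion of a small rigid body in a viscous compressible fluid}, arXiv:2208.07933.

\bibitem{FGS} J.~Frehse, S.~Goj, and M.~Steinhauer, \emph{$L^p$-estimates for the Navier--Stokes equations for steady compressible flow}, Manuscripta Math. \textbf{116} (2005), 265--275.

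\bibitem{HNO} R.~M.~H\"ofer, \v S.~Ne\v casov\'a, and F.~Oschmann, \emph{Quantitative homogenization of the compressible Navier--Stokes equations towards Darcy's law}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire, doi:10.4171/AIHPC/156.

\bibitem{Lions} P.-L.~Lions, \emph{Mathematical topics in fluid mechanics. Vol.~2: Compressible models}, Oxford University Press, 1998.

\bibitem{LS} Y.~Lu and S.~Schwarzacher, \emph{Homogenization of the compressible Navier--Stokes equations in domains with very tiny holes}, J. Differential Equations \textbf{265} (2018), 1371--1406.

\bibitem{Masmoudi} N.~Masmoudi, \emph{Homogenization of the compressible Navier--Stokes equations in a porous medium}, ESAIM Control Optim. Calc. Var. \textbf{8} (2002), 885--906.

\bibitem{NO} \v S.~Ne\v casov\'a and F.~Oschmann, \emph{Homogenization of the two-dimensional evolutionary compressible Navier--Stokes equations}, Calc. Var. Partial Differential Equations \textbf{62} (2023), Paper No.~184.

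\bibitem{NS} A.~Novotn\'y and I.~Stra\v skraba, \emph{Introduction to the mathematical theory of compressible flow}, Oxford University Press, 2004.

\bibitem{OP} F.~Oschmann and M.~Pokorn\'y, \emph{Homogenization of the unsteady compressible Navier--Stokes equations for adiabatic exponent $\gamma>3$}, J. Differential Equations \textbf{377} (2023), 271--296; arXiv:2302.13789.

\bibitem{OW} F.~Oschmann and F.~Wendt, \emph{Homogenization of a relaxed compressible viscous two-phase fluid model in a domain with very tiny holes}, arXiv:2608.17560.

\bibitem{Tartar} L.~Tartar, \emph{Incompressible fluid flow in a porous medium: convergence of the homogenization process}, appendix to E.~S\'anchez-Palencia, \emph{Non-homogeneous media and vibration theory}, Springer, 1980.

\bibitem{VZ} A.~Valli and W.~M.~Zaj\c aczkowski, \emph{Navier--Stokes equations for compressible fluids: global existence and qualitative properties of the solutions in the general case}, Comm. Math. Phys. \textbf{103} (1986), 259--296.

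\end{thebibliography}

\end{document}
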